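\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sz}{s}
\DeclareMathOperator{\usz}{us}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Unitary realizations of inner functions]{Unitary realizations of rational inner functions: an exponential lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

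\begin{abstract}
A rational inner function of one or two variables has a unitary transfer function realization that is as small as any of its realizations. We show that in many variables unitarity can have an exponential cost. We exhibit rational inner functions in the Schur--Agler class, multi-affine in $8m+1$ variables, that have realizations of size $O(m)$ and whose smallest unitary or contractive realizations have size exactly $17\cdot 2^m-16$. An exponential lower bound also holds for the positive semidefinite pencils of Bessmertny\u{\i}.
\end{abstract}

\maketitle

\section{Introduction}

Every rational function $F(z_1,\dots,z_n)$ that is regular at the origin is the transfer function of a linear system \cite{GR}. That is, there are finite dimensional Hilbert spaces $H_1,\dots,H_n$ and an operator $U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $\C\oplus H$, where $H=\bigoplus_k H_k$, such that
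\begin{equation}\label{real}
F(z)=A+BZ(\Id-DZ)^{-1}C,\qquad Z=\bigoplus_k z_k\Id_{H_k}.
\end{equation}
We call \eqref{real} a \emph{realization} of $F$, with \emph{blocks} $H_k$ and \emph{size} $\dim H$. It is \emph{unitary} if $U$ is unitary, and \emph{contractive} if $\|U\|\le 1$.

A function with a unitary realization is \emph{inner}: it is holomorphic on the unit polydisk and has modulus one almost everywhere on the torus. In network theory a unitary realization is a lossless circuit, and its size is the number of reactive elements. An arbitrary realization is a circuit that may also contain amplifiers.

\begin{definition}
Let $\sz(F)$ be the smallest size of a realization of $F$, and let $\usz(F)$ be the smallest size of a unitary realization.
\end{definition}

For a rational inner function of one variable, both numbers equal the degree; see, e.g., \cite{AV}. In two variables both equal the sum of the two partial degrees, by a theorem of Kummert \cite{Ku}; see also \cite{BSV}. In three or more variables a unitary realization need not exist. One exists exactly when $F$ belongs to the \emph{Schur--Agler class}, i.e., satisfies von Neumann's inequality (Agler \cite{Ag}, with finite dimensionality due to Knese \cite{Kn}). Knese studied minimality in this class. He proved that if $F$ has partial degrees $d_1,\dots,d_n$, then
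\begin{equation}\label{knese}
\usz(F)\le \sum_{k=1}^n d_k\prod_{l\ne k}(d_l+1),
\end{equation}
and he gave a function of three variables with $\usz(F)>d_1+d_2+d_3$. These results leave the cost of unitarity undetermined.

\begin{question}\label{mainq}
Is $\usz(F)$ bounded by a polynomial in $\sz(F)$, for rational inner functions $F$ in the Schur--Agler class?
\end{question}

To our knowledge no superpolynomial separation was known. A count of parameters does not give one, since it bounds $\sz(F)$ from below as well. We show that the answer is negative, and that $\usz(F)$ can be exponential in $\sz(F)$.

It is convenient to pass from the disk to the upper half plane. The \emph{Cayley transform} of a real rational function $f(x_1,\dots,x_n)$ is
\begin{equation}\label{cayley}
F(z)=\frac{f(x)-i}{f(x)+i},\qquad\text{where } z_k=\frac{x_k-i}{x_k+i}.
\end{equation}
Suppose that for positive $x$ one can write $f(x)$ as the minimum over $u$ of a sum of terms $x_k|\ell(u)|^2$, with $\ell$ affine. Then $F$ has a unitary realization with one dimension for each term (see \S\ref{sec:dict}). Such expressions are the long resolvent representations of Bessmertny\u{\i} \cite{Be}.

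\begin{example}\label{lambdaex}
Let
\begin{equation}\label{lambda}
\lambda(x_1,x_2,t)=x_1+x_2-\frac{x_1^2+x_2^2}{x_1+x_2+t}
=\frac{2x_1x_2+t(x_1+x_2)}{x_1+x_2+t}.
\end{equation}
If $e_1,e_2$ is the standard basis of $\C^2$, then for positive arguments
\begin{align*}
\lambda&=\min_{u\in\C^2}\ x_1\|u-e_1\|^2+x_2\|u-e_2\|^2+t\|u\|^2\\
&=\min_{u\in\C}\ x_1|u-1|^2+x_2|u-i|^2+t|u|^2.
\end{align*}
To substitute a function $g$ for $t$, the first expression needs two copies of an expression for $g$, and the second needs one. Below we construct a function, also of degree one in $t$, for which two copies are always needed.
\end{example}

\section{Results}

\subsection{Main Theorem}
A polynomial is \emph{multi-affine} if it has degree at most one in each variable. We use the same word for a quotient of two such polynomials.

\begin{theorem}\label{main}
There is a constant $\kappa$ and, for each $m\ge1$, an explicit multi-affine rational inner function $F_m$ of $8m+1$ variables such that
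$$
\sz(F_m)\le \kappa m+1\qquad\text{and}\qquad \usz(F_m)=17\cdot 2^m-16.
$$
No contractive realization of $F_m$ has size less than $17\cdot 2^m-16$.
\end{theorem}

For multi-affine functions \eqref{knese} reads $\usz(F)\le n2^{n-1}$. So Knese's bound for such functions is optimal up to the constant in the exponent, even among functions with realizations of linear size.

\subsection{The functions}\label{sec:functions}
Take eight variables $x=(a_1,a_2,b_1,b_2,c_1,c_2,d_1,d_2)$ and a ninth variable $t$. Abbreviate $a=a_1+a_2$, and similarly $b,c,d$. For $\eps=\pm1$ consider the following Hermitian form in $(u_0,u_1,u_2,u_3)\in\C^4$:
\begin{equation}\label{energy}
\begin{aligned}
\mathcal E_\eps={}&a_1|u_1-u_0|^2+a_2|u_1-\eps u_0|^2+b_1|u_2-u_1|^2+b_2|u_2-iu_1|^2\\
&+c_1|u_3-u_2|^2+c_2|u_3-i\eps u_2|^2\\
&+d_1|u_3-iu_0|^2+d_2|u_3-i\eps u_0|^2+t|u_3|^2.
\end{aligned}
\end{equation}
Let $p_\eps$ be its determinant. The restriction of $\mathcal E_\eps$ to $u_0=0$ is tridiagonal, with determinant
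\begin{equation}\label{q}
q=(a+b)(b+c)(c+d+t)-(a+b)(c_1^2+c_2^2)-(c+d+t)(b_1^2+b_2^2).
\end{equation}
The point of the construction is that $q$ does not depend on $\eps$. This is an instance of the invariance of principal minors under transposing one side of a cut \cite{HL}. Define
$$
\varphi(x,t)=\frac{p_++p_-}{2q}.
$$
For positive arguments, $\varphi$ is the average of the minima of $\mathcal E_+$ and $\mathcal E_-$ on $\{u_0=1\}$. By the Cauchy--Binet formula, $p_\pm$ and $q$ are multi-affine forms with nonnegative coefficients, of degrees $4$ and $3$.

Let $x^1,\dots,x^m$ be disjoint sets of eight variables. Set $f_0=t$ and
$$
f_m(x^1,\dots,x^m,t)=\varphi\bigl(x^1,f_{m-1}(x^2,\dots,x^m,t)\bigr).
$$
By induction, $f_m$ is homogeneous of degree one and is a quotient of nonzero multi-affine polynomials with nonnegative coefficients. The function $F_m$ of Theorem~\ref{main} is the Cayley transform of $f_m$, so it is also multi-affine.

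\subsection{Decompositions}
The lower bound is proved by induction, and the induction requires a statement about several copies of a function. All Hilbert spaces are complex and finite dimensional.

\begin{definition}\label{decdef}
Let $f\in\R(x_1,\dots,x_n)$ and let $E$ be a Hilbert space. A \emph{decomposition of $f$ over $E$}, with \emph{blocks} $H_1,\dots,H_n$, is a tuple of rational maps $\theta_k:\C^n\dashrightarrow\Hom(E,H_k)$ such that
\begin{equation}\label{dec}
\bigl(f(x)-f(x')\bigr)\Id_E=\sum_{k=1}^n(x_k-x_k')\,\theta_k(x')^*\theta_k(x)
\end{equation}
for all $x,x'\in\R^n$ at which the terms are defined.
\end{definition}

These are the Agler decompositions \cite{Ag} of $f\cdot\Id_E$, written in the half plane.

\begin{theorem}\label{blocks}
In every decomposition of $f_m$ over $E$, the block of each variable in $x^j$ has dimension at least $2^j\dim E$, and the block of $t$ has dimension at least $2^m\dim E$. There is a decomposition attaining all these bounds.
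\end{theorem}

\subsection{Positive semidefinite determinantal representations}
Write $f_m=P_m/Q_m$ in lowest terms and set $h_m=P_m+x_0Q_m$, where $x_0$ is a new variable. Rename the variables of $f_m$ as $x_1,\dots,x_n$, with $x_n=t$.

\begin{corollary}\label{detcor}
Let $L_0,\dots,L_n$ be positive semidefinite Hermitian matrices with
$$
\det(x_0L_0+\dots+x_nL_n)=R\cdot h_m^r,
$$
where $r\ge1$ and $R$ is a nonzero polynomial not involving $x_0$. Then $\rank L_n\ge r2^m$. Such matrices exist for every $r$.
\end{corollary}

\begin{remark}
Netzer and Thom \cite{NT} showed, using Clifford algebras, that a quadric may have to be raised to an exponential power before it has a definite determinantal representation. In Corollary~\ref{detcor} the size is exponential even after division by $r$. Br\"and\'en \cite{Br} gave the first stable polynomial no power of which has such a representation. Exponential lower bounds for spectrahedral descriptions of non-explicit hyperbolicity cones are in \cite{RRSW}. Our argument needs $R$ to be independent of $x_0$, so it does not bound the size of arbitrary spectrahedral descriptions.
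\end{remark}

\subsection{Overview}
Section~\ref{sec:prelim} relates realizations and pencils to decompositions and records two facts about sums of squares. The decompositions of $\lambda$ are treated in \S\ref{sec:quadric}, and those of a composite function in \S\ref{sec:subst}. In \S\ref{sec:proofs} we analyze $\varphi$ and deduce the results above.

\section{Preliminaries on decompositions}\label{sec:prelim}

\subsection{Notation}
An \emph{isometry} is a linear map $V$ with $V^*V=\Id$; it need not be onto. For a set $S$ of variables, $x^S$ denotes their product. The map $\theta_k(x')^*$ is rational in $\overline{x'}$, so by Zariski density \eqref{dec} is equivalent to
\begin{equation}\label{decC}
\bigl(f(x)-\overline{f(x')}\bigr)\Id_E=\sum_k\bigl(x_k-\overline{x_k'}\bigr)\,\theta_k(x')^*\theta_k(x),\qquad x,x'\in\C^n.
\end{equation}

\subsection{Realizations and pencils}\label{sec:dict}
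The next two lemmas are standard \cite{Ag,BK,Be}. We include the proofs in order to keep track of dimensions.

\begin{lemma}\label{dict}
Let $F$ be the Cayley transform of a real rational function $f$. A contractive realization of $F$ gives a decomposition of $f$ over $\C$ with the same blocks. A decomposition of $f$ over $\C$ gives a unitary realization of $F$ with the same blocks.
\end{lemma}

\begin{proof}
Given a contractive realization, set $X(z)=(\Id-DZ)^{-1}C$. Then
\begin{equation}\label{state}
U(1,ZX(z))=(F(z),X(z)).
\end{equation}
At a general point of the torus $|F|=1$, so $U$ preserves the norm of $(1,ZX(z))$. Hence $\Id-U^*U$ annihilates this vector. By Zariski density it does so wherever $X$ is defined. Taking inner products in \eqref{state} gives
\begin{equation}\label{agler}
1-F(z)\overline{F(z')}=\sum_k\bigl(1-z_k\overline{z'_k}\bigr)X_k(z')^*X_k(z).
\end{equation}
Under \eqref{cayley} we have
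$$
1-z_k\overline{z_k'}=\frac{-2i\,(x_k-\overline{x_k'})}{(x_k+i)\overline{(x_k'+i)}},
$$
and likewise for $F$ and $f$. So \eqref{agler} is \eqref{decC} with $\theta_k=(f+i)X_k/(x_k+i)$.

Conversely, a decomposition gives $X$ satisfying \eqref{agler}. Then \eqref{state} defines an isometry on the span of the vectors $(1,ZX(z))$. Extend it to a unitary operator $U$ on $\C\oplus H$. Solving \eqref{state} for $X$ and $F$ yields \eqref{real}.
\end{proof}

\begin{lemma}\label{pencil}
Let $L(x)=\sum_k x_kL_k$, where the $L_k$ are positive semidefinite operators on $E\oplus K$ whose sum is positive definite on $K$. Suppose that the Schur complement $L_{EE}-L_{EK}L_{KK}^{-1}L_{KE}$ equals $f\cdot\Id_E$. Then $f$ has a decomposition over $E$ with $\dim H_k=\rank L_k$.
\end{lemma}

\begin{proof}
Let $v(x)=(\Id_E,-L_{KK}^{-1}L_{KE}):E\to E\oplus K$, so that $L(x)v(x)=(f(x)\Id_E,0)$. For real $x,x'$ this gives
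$$
v(x')^*\bigl(L(x)-L(x')\bigr)v(x)=\bigl(f(x)-f(x')\bigr)\Id_E.
$$
Take $\theta_k=L_k^{1/2}v$, with values in the image of $L_k$.
\end{proof}

\subsection{Sums of squares}
Let $\Theta$ be a polynomial with values in $\Hom(E,H)$ such that $\Theta^*\Theta=W\cdot\Id_E$ on $\R^n$. Grade polynomials by their total degree in any chosen subset of the variables. If $\Theta'$ is the highest or the lowest nonzero component of $\Theta$, then $\Theta'^*\Theta'\neq0$ is the corresponding component of $W\cdot\Id_E$. This gives the \emph{degree rule}: if the monomials of $W$ have degrees between $2k$ and $2l$, then those of $\Theta$ have degrees between $k$ and $l$.

\begin{lemma}\label{square}
Let $\rho\ne0$ be a multi-affine polynomial with nonnegative coefficients. If a polynomial $\Theta$ satisfies $\Theta^*\Theta=\rho^2\Id_E$ on $\R^n$, then $\Theta=\rho V$ for a constant isometry $V$.
\end{lemma}

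\begin{proof}
By the degree rule $\Theta=\sum_S x^S\Theta_S$ is multi-affine. Write $\rho=\sum_S\rho_Sx^S$. The coefficient of $(x^S)^2$ gives $\Theta_S^*\Theta_S=\rho_S^2\Id_E$. Evaluating at $(1,\dots,1)$, we get for $e\in E$
$$
\Bigl\|\sum_S\Theta_Se\Bigr\|=\sum_S\rho_S\|e\|=\sum_S\|\Theta_Se\|.
$$
By the equality case of the triangle inequality, the vectors $\Theta_Se/\rho_S$ with $\rho_S\ne0$ coincide.
\end{proof}

The following is the half plane form of a result of Cole and Wermer \cite{CW} and Knese \cite{Kn}.

\begin{lemma}\label{poly}
Let $f=p/q$ with $p,q$ real polynomials, not necessarily coprime, and let $(\theta_k)$ be a decomposition of $f$ over $E$. Then each $\Theta_k:=q\theta_k$ is a polynomial, and on $\R^n$
$$
\Theta_k^*\Theta_k=q^2\,\frac{\partial f}{\partial x_k}\,\Id_E.
$$
\end{lemma}

\begin{proof}
Clearing denominators in \eqref{dec} gives
\begin{equation}\label{cleared}
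\bigl(p(x)q(x')-p(x')q(x)\bigr)\Id_E=\sum_k(x_k-x_k')\Theta_k(x')^*\Theta_k(x).
\end{equation}
Restrict to a general real line $x=\xi+sv$ with all $v_k>0$, and let $T(s)=(\sqrt{v_k}\,\Theta_k)_k$. Then
$$
T(s')^*T(s)=\frac{p(s)q(s')-p(s')q(s)}{s-s'}\Id_E
$$
is a polynomial in $s$. Among the vectors $T(s')e'$ choose a basis of their span. The vector $T(s)e$ lies in this span, and its inner products with the basis are polynomials in $s$. So $T$ is a polynomial. The lines used are Zariski dense among all complex lines, and a rational function that is not a polynomial has a pole on a general line. Hence $\Theta_k$ is a polynomial.

For the last assertion, let $x'$ differ from $x$ only in the $k$-th coordinate, divide \eqref{cleared} by $x_k-x_k'$, and let $x'\to x$.
\end{proof}

Since \eqref{cleared} is a polynomial identity, we may give real values to some of the variables, provided that $q$ does not become zero. The result is a decomposition of the specialized function, in which the remaining variables keep their blocks.

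\subsection{Outline of the proof of the lower bound}
A decomposition of $\lambda$ over $E$ provides two isometries $A_1,A_2$ from $E$ to the block of $t$, and $A_1^*A_2$ is skew-Hermitian. In the two expressions of Example~\ref{lambdaex} this operator is $0$ and $i$. When it is zero, the block of $t$ contains two orthogonal copies of $E$.

On $d_1=d_2=0$ the function $\varphi$ is a threefold composite of $\lambda$. We show that every decomposition of a composite is a composite of decompositions. The variables $d_1,d_2$ then force a symmetry that exchanges $A_1$ and $A_2$. So $A_1^*A_2$ is also Hermitian, and it vanishes. Applied to $f_m$, the same statement about composites shows that the dimension doubles $m$ times.

\section{Decompositions of $\lambda$}\label{sec:quadric}

\begin{proposition}\label{quad}
Let $(\theta_1,\theta_2,\theta_t)$ be a decomposition of $\lambda(x_1,x_2,t)$ over $E$. Then each block has dimension at least $\dim E$, and
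$$
\theta_t=\frac{x_1A_1+x_2A_2}{x_1+x_2+t},
$$
where $A_1,A_2$ are isometries with $A_1^*A_2+A_2^*A_1=0$. If $A_1^*A_2=0$, then each block has dimension at least $2\dim E$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{poly} to the second expression in \eqref{lambda}. It gives
$$
\Theta_t^*\Theta_t=(x_1^2+x_2^2)\Id_E,\qquad \Theta_1^*\Theta_1=(t^2+2x_2t+2x_2^2)\Id_E,
$$
and symmetrically for $\Theta_2$. So each of the three maps is injective at a general real point. By the degree rule, $\Theta_t=x_1A_1+x_2A_2$ and $\Theta_1=tR+x_2S$ with constant $A_1,A_2,R,S$. Comparing coefficients gives the relations on $A_1,A_2$, as well as $R^*R=\Id_E$ and $S^*S=2\Id_E$.

The coefficient of $x_1tx_2'$ in \eqref{cleared} gives
$$
S^*R+A_2^*A_1=\Id_E.
$$
Suppose $A_1^*A_2=0$. Then $A_1,A_2$ are isometries into $H_t$ with orthogonal images. Also $S^*R=\Id_E$, so $R$ and $S-R$ are isometries into $H_1$ with orthogonal images. The same argument applies to $H_2$.
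\end{proof}

\section{Decompositions of composite functions}\label{sec:subst}

Let $x$ and $y$ be disjoint sets of variables. Let
$$
\psi(x,t)=\frac{p_0(x)+tp_1(x)}{q_0(x)+tq_1(x)},
$$
where $p_0,p_1,q_0,q_1$ are nonzero real forms of degrees $\ell+1,\ell,\ell,\ell-1$. Both $\lambda$ and $\varphi$ have this shape, with $\ell=1$ and $\ell=3$. Let $g(y)$ be a real rational function, homogeneous of degree one, that is defined and positive at $(1,\dots,1)$.

\begin{proposition}\label{subst}
Consider a decomposition of $f=\psi(x,g(y))$ over $E$. Denote its maps by $\theta_k$ for the variables $x_k$ and by $\eta_j$ for the variables $y_j$. Then there are a Hilbert space $E'$, a decomposition $(\tilde\theta_k,\tilde\theta_t)$ of $\psi$ over $E$, and a decomposition $(\tilde\eta_j)$ of $g$ over $E'$, such that:
\begin{enumerate}
\item the block of $t$ is $E'$, and the variables $x_k,y_j$ keep their blocks;
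\item $\eta_j(x,y)=\tilde\eta_j(y)\,\tilde\theta_t(x,g(y))$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta=q_0+gq_1$. By Lemma~\ref{poly}, the maps $\Theta_k=\Delta\theta_k$ and $N_j=\Delta\eta_j$ are polynomials in $x$ with coefficients rational in $y$. The function
$$
\Delta^2\,\partial f/\partial y_j=(p_1q_0-p_0q_1)\,\partial g/\partial y_j
$$
is homogeneous of degree $2\ell$ in $x$. The terms of $\Delta^2\,\partial f/\partial x_k$ have degrees between $2\ell-2$ and $2\ell$ in $x$. By the degree rule, $N_j$ is homogeneous of degree $\ell$ in $x$, and $\Theta_k=\Theta_k^++\Theta_k^-$ with summands homogeneous of degrees $\ell$ and $\ell-1$.

For real $(x,y)$ and $(x',y')$ write $g=g(y)$, $g'=g(y')$, and
$$
\mathcal K=\sum_j(y_j-y_j')N_j(x',y')^*N_j(x,y).
$$
After multiplication by $\Delta(x,y)\Delta(x',y')$, equation \eqref{dec} reads
\begin{multline}\label{big}
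\bigl[(p_0+gp_1)(x)\,(q_0+g'q_1)(x')-(p_0+g'p_1)(x')\,(q_0+gq_1)(x)\bigr]\Id_E\\
=\sum_k(x_k-x_k')\Theta_k(x',y')^*\Theta_k(x,y)+\mathcal K.
\end{multline}
We separate \eqref{big} by bidegree in $(x,x')$. The term $\mathcal K$ has bidegree $(\ell,\ell)$. The parts of bidegree $(\ell+1,\ell)$ and $(\ell,\ell-1)$ are
\begin{align}
\sum_kx_k\,\Theta_k^+(x',y')^*\Theta_k^+(x,y)&=p_0(x)q_0(x')\Id_E,\label{plus}\\
\sum_kx_k\,\Theta_k^-(x',y')^*\Theta_k^-(x,y)&=gg'\,p_1(x)q_1(x')\Id_E.\label{minus}
\end{align}
The right side of \eqref{plus} does not depend on $y,y'$. Taking $x'=x$, we get for every $e\in E$
$$
\sum_kx_k\bigl\|\bigl(\Theta_k^+(x,y)-\Theta_k^+(x,y')\bigr)e\bigr\|^2=0.
$$
As this holds for all positive $x$, the map $\Theta_k^+$ does not depend on $y$. In the same way, \eqref{minus} shows that $\Theta_k^-/g$ does not depend on $y$. Thus
$$
\Theta_k(x,y)=\tilde\Theta_k(x,g(y)),\qquad\text{where }\tilde\Theta_k(x,t)=\Theta_k^+(x)+t\,(\Theta_k^-/g)(x).
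$$
The part of \eqref{big} of bidegree $(\ell,\ell)$ now takes the form $\mathcal K=g\,\Gamma(x,x')-g'\,\Gamma'(x,x')$, with $\Gamma,\Gamma'$ independent of $y,y'$. Since $\mathcal K$ vanishes for $y=y'$, we have $\Gamma=\Gamma'$. Hence
\begin{equation}\label{K}
\mathcal K=(g-g')\,\Gamma(x,x').
\end{equation}

Expand $N_j=\sum_\alpha x^\alpha N_{j,\alpha}(y)$ and $\Gamma=\sum_{\alpha,\beta}x'^\beta x^\alpha\,\Gamma_{\beta\alpha}$ in monomials of degree $\ell$. Let $\hat E=\bigoplus_\alpha E$. The coefficients form a map $\hat N_j(y):\hat E\to H_{y_j}$ and an operator $\hat\Gamma$ on $\hat E$. Extending \eqref{K} to complex arguments as in \eqref{decC}, we obtain
\begin{equation}\label{hat}
\sum_j\bigl(y_j-\overline{y_j'}\bigr)\hat N_j(y')^*\hat N_j(y)=\bigl(g(y)-\overline{g(y')}\bigr)\hat\Gamma.
\end{equation}
Take $y'=y$ general and close to $(i,\dots,i)$. Then $\im y_j>0$, and $\im g(y)>0$ by homogeneity. So $\hat\Gamma$ is positive semidefinite, and each $\hat N_j(y)$ vanishes on $\ker\hat\Gamma$. The latter then holds identically in $y$.

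Let $E'=\hat E/\ker\hat\Gamma$, with the inner product defined by $\hat\Gamma$. By \eqref{hat}, the maps $\tilde\eta_j$ induced by $\hat N_j$ form a decomposition of $g$ over $E'$. Let $\tilde\Theta_t(x):E\to E'$ send $e$ to the class of $(x^\alpha e)_\alpha$. Then
$$
N_j(x,y)=\tilde\eta_j(y)\tilde\Theta_t(x),\qquad \Gamma(x,x')=\tilde\Theta_t(x')^*\tilde\Theta_t(x).
$$
Substituting into \eqref{big} gives the identity \eqref{cleared} for $\psi$ and $(\tilde\Theta_k,\tilde\Theta_t)$ at $t=g(y)$, $t'=g(y')$. Since $g$ is not constant, the identity holds for all $t,t'$. Dividing $\tilde\Theta_k$ and $\tilde\Theta_t$ by $q_0+tq_1$ completes the proof.
\end{proof}

\section{Proofs of the results on $f_m$}\label{sec:proofs}

\begin{proposition}\label{double}
In every decomposition of $\varphi$ over $E$, each of the nine blocks has dimension at least $2\dim E$.
\end{proposition}

\begin{proof}
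Let $\Theta=q\theta_t$, with $q$ as in \eqref{q}. By Lemma~\ref{poly}, $\Theta$ is a polynomial and
$$
\Theta^*\Theta=W\cdot\Id_E,\qquad W=q^2\,\part\varphi/\partial t.
$$
The numerator and denominator of $\varphi$ are affine in $t$, so $W$ does not involve $t$. By the degree rule neither does $\Theta$. We compute coefficients of $\Theta$ by restricting to coordinate subspaces.

\smallskip
\emph{The subspace $d_1=d_2=0$.} Minimize \eqref{energy} successively in $u_3,u_2,u_1$, and average over $\eps$. With $t_1=\lambda(c_1,c_2,t)$ and $t_2=\lambda(b_1,b_2,t_1)$, we get
$$
\varphi=\lambda(a_1,a_2,t_2),\qquad q=(c+t)(b+t_1)(a+t_2).
$$
Apply Proposition~\ref{subst} twice. It gives spaces $E',E''$ and three decompositions of $\lambda$:
\begin{itemize}
\item one over $E$, with blocks $H_{a_1},H_{a_2},E'$;
\item one over $E'$, with blocks $H_{b_1},H_{b_2},E''$;
\item one over $E''$, with blocks $H_{c_1},H_{c_2},H_t$.
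\end{itemize}
Let $A_j:E\to E'$, $B_j:E'\to E''$ and $C_j:E''\to H_t$, for $j=1,2$, be the isometries provided by Proposition~\ref{quad}. By Proposition~\ref{subst}(2), on this subspace
\begin{equation}\label{abc}
\Theta=(c_1C_1+c_2C_2)(b_1B_1+b_2B_2)(a_1A_1+a_2A_2).
\end{equation}

\smallskip
\emph{The subspace $c_1=c_2=0$.} Here $u_3$ is decoupled from $u_1,u_2$. So $\varphi$ is the sum of $\lambda(d_1,d_2,t)$ and a function of $a_1,a_2,b_1,b_2$. Moreover $q=\rho\cdot(d+t)$, where $\rho=ab+2b_1b_2$. Hence $W=\rho^2(d_1^2+d_2^2)$, and by the degree rule $\Theta$ is linear in $(d_1,d_2)$. Applying Lemma~\ref{square} with $d_2=0$ and with $d_1=0$, we find isometries $V_1,V_2:E\to H_t$ such that on this subspace
\begin{equation}\label{abd}
\Theta=(ab+2b_1b_2)(d_1V_1+d_2V_2).
\end{equation}

\smallskip
\emph{Four subspaces of dimension four.} In each row of the following table, keep the listed variables and set the other five equal to zero.
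$$
\begin{array}{c|c}
\text{variables}&(u_0,u_1,u_2,u_3)\\ \hline
a_1,\,b_2,\,c_1,\,d_1&(1,\,1,\,i,\,i)\\
a_2,\,b_1,\,c_2,\,d_1&(1,\,\eps,\,\eps,\,i)\\
a_2,\,b_2,\,c_1,\,d_2&(1,\,\eps,\,i\eps,\,i\eps)\\
a_1,\,b_1,\,c_2,\,d_2&(1,\,1,\,1,\,i\eps)
\end{array}
$$
Then $q$ becomes the third elementary symmetric polynomial of the four variables. For both signs $\eps$, the form $\mathcal E_\eps$ vanishes at the listed vector. When the four variables are positive, this vector is therefore the minimizer on $\{u_0=1\}$. The derivative of the minimum with respect to $t$ is the value of $|u_3|^2$ at the minimizer, which is $1$. Thus $W=q^2$ on each of the four subspaces.

By Lemma~\ref{square}, for each row $a_j,b_k,c_l,d_r$ of the table, the monomials $a_jb_kc_l$ and $a_jb_kd_r$ have the same coefficient in $\Theta$. These coefficients are given by \eqref{abc} and \eqref{abd}. In terms of the isometries $P=C_1B_2$ and $Q=C_2B_1$, the four rows say
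$$
PA_1=V_1=QA_2,\qquad PA_2=V_2=QA_1.
$$
Computing $V_1^*V_2$ first with $P$ and then with $Q$, we get
$$
A_1^*A_2=V_1^*V_2=A_2^*A_1.
$$
But $A_1^*A_2+A_2^*A_1=0$ by Proposition~\ref{quad}. Hence $A_1^*A_2=V_1^*V_2=0$.

\smallskip
\emph{The dimensions.} Since $A_1^*A_2=0$, Proposition~\ref{quad} shows that $H_{a_1},H_{a_2}$ and $E'$ have dimension at least $2\dim E$. It also shows that $H_{b_1},H_{b_2},E''$ have dimension at least $\dim E'$, and that $H_{c_1},H_{c_2},H_t$ have dimension at least $\dim E''$.

Finally, specialize to $a_1=a_2=b_1=b_2=1$ and $c_1=c_2=0$. This gives a decomposition of $\lambda(d_1,d_2,t)$, since additive constants do not affect \eqref{dec}. By \eqref{abd} its isometries are $V_1,V_2$. As $V_1^*V_2=0$, the blocks $H_{d_1},H_{d_2}$ also have dimension at least $2\dim E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
We prove the lower bounds by induction on $m$, for all $E$ at once. For $f_0=t$, equation \eqref{dec} gives $\theta_t^*\theta_t=\Id_E$, so $\dim H_t\ge\dim E$.

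Let $m\ge1$, and apply Proposition~\ref{subst} with $\psi=\varphi$ and $g=f_{m-1}$. By Proposition~\ref{double}, the space $E'$ and the blocks of the variables in $x^1$ have dimension at least $2\dim E$. The remaining blocks are those of a decomposition of $f_{m-1}$ over $E'$. The induction hypothesis gives the required bounds for them.

To attain the bounds, we construct Hermitian forms $\mathcal L_m$, each with a distinguished coordinate $u_0$. Let $\mathcal L_0=t|u_0|^2$. For $m\ge1$, start from $\frac12(\mathcal E_++\mathcal E_-)$ in the variables $x^1$. The two summands share $u_0$ and have separate coordinates $u_1^\pm,u_2^\pm,u_3^\pm$. Replace each of the two terms $t|u_3^\pm|^2$ by a copy of $\mathcal L_{m-1}(x^2,\dots,x^m,t)$ whose distinguished coordinate is $u_3^\pm$ and whose other coordinates are new. Call the result $\mathcal L_m$.

By induction, for positive values of the variables $\mathcal L_m$ is positive definite on $\{u_0=0\}$, and its minimum with $u_0$ fixed is $f_m|u_0|^2$. So its Schur complement is $f_m$. The coefficient of a variable in $x^j$ is a sum of $2^j$ Hermitian squares, and the coefficient of $t$ is a sum of $2^m$. Apply Lemma~\ref{pencil} to the direct sum of $\dim E$ copies of $\mathcal L_m$.
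\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{dict} and Theorem~\ref{blocks} with $E=\C$, the function $F_m$ has a unitary realization of size
$$
8\sum_{j=1}^m2^j+2^m=17\cdot2^m-16,
$$
and it has no smaller contractive realization. In particular it is inner.

It remains to bound $\sz(F_m)$. Connecting two linear systems in parallel, in series, or in a feedback loop gives a system whose blocks are the direct sums of their blocks. Hence each of
$$
\sz(F+G),\qquad \sz(FG),\qquad \sz\Bigl(\frac{F}{1-GF}\Bigr)
$$
is at most $\sz(F)+\sz(G)$. For the last of these we need $F(0)G(0)\ne1$, which allows the signal in the loop to be eliminated.

Let $\Phi(z,w)$ be the Cayley transform of $\varphi$, with $w$ corresponding to $t$. Then $F_m=\Phi(z^1,F_{m-1})$. Clearing the factors $1-z_k$ and $1-w$, write
$$
\Phi=\frac{M_0(z)+wM_1(z)}{N_0(z)+wN_1(z)}.
$$
Set $p=\frac12(p_++p_-)$. For $w\in(-1,1)$ and $\tau=(1+w)/(1-w)>0$, homogeneity gives
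$$
N_0(0)+wN_1(0)=(1-w)\,(p+q)(1,\dots,1,\tau)>0.
$$
In particular $N_0(0)\ne0$. Therefore
$$
\Phi=\alpha+\beta\,\frac{w}{1-\delta w},\qquad
\alpha=\frac{M_0}{N_0},\quad \beta=\frac{M_1N_0-M_0N_1}{N_0^2},\quad \delta=-\frac{N_1}{N_0},
$$
where $\alpha,\beta,\delta$ are fixed rational functions of eight variables, regular at the origin. Also $\delta(0)w\ne1$ for all $w\in(-1,1)$. The value $F_{m-1}(0)$ lies in this interval, since $f_{m-1}(i,\dots,i)$ is a positive multiple of $i$. Hence
$$
\sz(F_m)\le\sz(F_{m-1})+\kappa,\qquad \kappa=\sz(\alpha)+\sz(\beta)+\sz(\delta).
$$
Since $\sz(F_0)=1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{detcor}]
The determinant is nonzero, so $\sum_kL_k$ is positive definite. After a congruence we may assume that $L_0=\Id_E\oplus\,0$ on $E\oplus K$. Then $L_1+\dots+L_n$ is positive definite on $K$. Let $G(x)$ be the Schur complement on $E$ of $L(x)=\sum_{k\ge1}x_kL_k$. Up to a nonzero constant,
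$$
R\,Q_m^r\,(x_0+f_m)^r=\det L_{KK}(x)\cdot\det\bigl(x_0\Id_E+G(x)\bigr).
$$
Compare the two sides as polynomials in $x_0$. We find that $\dim E=r$ and that all eigenvalues of $G(x)$ equal $f_m(x)$. For real $x$ the operator $G(x)$ is Hermitian, so $G=f_m\Id_E$. Lemma~\ref{pencil} and Theorem~\ref{blocks} give $\rank L_n\ge r2^m$.

For existence, consider the form $x_0|u_0|^2+\mathcal L_m$. Its determinant is $\Lambda\cdot(x_0+f_m)$, where $\Lambda\ne0$ is the determinant of its restriction to $u_0=0$. This is a polynomial, so $Q_m$ divides $\Lambda$. Hence it equals $R\,h_m$ with $R=\Lambda/Q_m$. Take the direct sum of $r$ copies.
\end{proof}

\begin{thebibliography}{RRSW19}

\bibitem[Agl90]{Ag} J.~Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. \textbf{48}, Birkh\"auser, 1990, 47--66.

\bibitem[AV73]{AV} B.~D.~O.~Anderson and S.~Vongpanitlerd, \emph{Network analysis and synthesis: a modern systems theory approach}, Prentice-Hall, 1973.

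\bibitem[BK14]{BK} J.~A.~Ball and D.~S.~Kaliuzhnyi-Verbovetskyi, \emph{Rational Cayley inner Herglotz--Agler functions: positive-kernel decompositions and transfer-function realizations}, Linear Algebra Appl. \textbf{456} (2014), 138--156.

\bibitem[BSV05]{BSV} J.~A.~Ball, C.~Sadosky, and V.~Vinnikov, \emph{Scattering systems with several evolutions and multidimensional input/state/output systems}, Integral Equations Operator Theory \textbf{52} (2005), 323--393.

\bibitem[Bes02]{Be} M.~F.~Bessmertny\u{\i}, \emph{On realizations of rational matrix functions of several complex variables}, Oper. Theory Adv. Appl. \textbf{134}, Birkh\"auser, 2002, 157--185.

\bibitem[Br\"a11]{Br} P.~Br\"and\'en, \emph{Obstructions to determinantal representability}, Adv. Math. \textbf{226} (2011), 1202--1212.

\bibitem[CW99]{CW} B.~J.~Cole and J.~Wermer, \emph{Ando's theorem and sums of squares}, Indiana Univ. Math. J. \textbf{48} (1999), 767--791.

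\bibitem[GR72]{GR} D.~D.~Givone and R.~P.~Roesser, \emph{Multidimensional linear iterative circuits: general properties}, IEEE Trans. Comput. \textbf{C-21} (1972), 1067--1073.

\bibitem[HL84]{HL} D.~J.~Hartfiel and R.~Loewy, \emph{On matrices having equal corresponding principal minors}, Linear Algebra Appl. \textbf{58} (1984), 147--167.

\bibitem[Kne11]{Kn} G.~Knese, \emph{Rational inner functions in the Schur--Agler class of the polydisk}, Publ. Mat. \textbf{55} (2011), 343--357.

\bibitem[Kum89]{Ku} A.~Kummert, \emph{Synthesis of two-dimensional lossless $m$-ports with prescribed scattering matrix}, Circuits Systems Signal Process. \textbf{8} (1989), 97--119.

\bibitem[NT12]{NT} T.~Netzer and A.~Thom, \emph{Polynomials with and without determinantal representations}, Linear Algebra Appl. \textbf{437} (2012), 1579--1595.

\bibitem[RRSW19]{RRSW} P.~Raghavendra, N.~Ryder, N.~Srivastava, and B.~Weitz, \emph{Exponential lower bounds on spectrahedral representations of hyperbolicity cones}, Proc. 30th ACM--SIAM Symposium on Discrete Algorithms, 2019, 2322--2332.

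\end{thebibliography}

\end{document}
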